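# The Ferrand–Obata theorem for sub-Riemannian manifolds and for irregular rank one Cartan geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frances proved that a regular Cartan geometry modelled on the boundary of a rank one symmetric space has a proper automorphism group, unless it is the model sphere or the sphere minus a point. We extend this in two ways. First, the conformal group of any connected equiregular sub-Riemannian manifold acts properly, unless the manifold is a rank one sphere or a Carnot group. No Cartan connection is assumed, and the tangent cone may vary from point to point. Second, we remove the regularity hypothesis from Frances's theorem. The compact conclusion is unchanged, and in the noncompact case an explicit family of nonflat geometries appears.

## 1. Introduction

All manifolds, structures and maps are smooth unless stated otherwise. Convergence of maps and tensors means $C^\infty$ convergence on compact sets. A group of homeomorphisms of $M$ acts *properly* if, for every compact $K\subset M$, the set $\{f: f(K)\cap K\neq\emptyset\}$ is relatively compact in $\mathrm{Homeo}(M)$.

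Let $\mathbf H$ be a real, complex, quaternionic or octonionic hyperbolic space. Put $G=\mathrm{Isom}(\mathbf H)$ and $\mathbb S=\partial\mathbf H=G/P$. There is a grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad \mathfrak p=\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,$$
with $\mathfrak g_{\pm2}=0$ in the real case. Put $\mathfrak g_\pm=\mathfrak g_{\pm1}\oplus\mathfrak g_{\pm2}$ and $N^\pm=\exp\mathfrak g_\pm$. Then $P=CAN^+$, where $A=\{\delta_r:r>0\}$, $\mathrm{Ad}(\delta_r)=r^{-j}$ on $\mathfrak g_j$, and $C$ is compact and centralizes $A$.

The group $CA$ fixes $o=eP$ and a second point $\infty$. The groups $N^-$ and $N^+$ act simply transitively on $\mathbb S\setminus\{\infty\}$ and $\mathbb S\setminus\{o\}$ respectively.

### 1.1. Known results

Ferrand [Fe] and Obata [O] proved that a connected Riemannian manifold with nonproper conformal group is conformally the sphere or Euclidean space. Schoen [S] proved the analogue for strictly pseudoconvex CR manifolds. Frances unified these results.

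**Theorem (Frances [Fr]).** *A connected regular Cartan geometry modelled on $\mathbb S$, $\dim\mathbb S\ge2$, whose automorphism group acts nonproperly is isomorphic to $\mathbb S$ or to $\mathbb S$ minus a point.*

To my knowledge this is still the most general result for rank one Cartan geometries; see [Me] and the introduction of [Ald]. The related results are the following.

- Alt [Alt] deduced a version for essential automorphism groups.
- The Finsler case is due to Matveev, Rademacher, Troyanov and Zeghib [MRTZ]; see also [MT].
- Joo and Lee [JL] studied strongly pseudoconvex almost CR structures that need not be partially integrable. They worked in low dimensions, or assumed a contracting automorphism.
- In higher rank there are counterexamples [E, Ald].

### 1.2. New results

A *sub-Riemannian manifold* $(M,D,g)$ consists of a bracket-generating subbundle $D\subset TM$ and a metric $g$ on $D$. It is *equiregular* if $D^1=D$ and $D^{j+1}=D^j+[D,D^j]$ are all subbundles. A local diffeomorphism $f$ is *conformal* if it preserves the distributions and $|df(u)|=\lambda_f(x)|u|$ for $u\in D_x$. We write $\mathrm{Conf}(M)$ for the group of conformal diffeomorphisms.

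There are two kinds of *models*.

- A *Carnot group* is a simply connected group with Lie algebra $\mathfrak n_1\oplus\dots\oplus\mathfrak n_s$, where $[\mathfrak n_1,\mathfrak n_j]=\mathfrak n_{j+1}$ and $\mathfrak n_{s+1}=0$. It carries the left-invariant structure given by an inner product on $\mathfrak n_1$.
- A *rank one sphere* is $\mathbb S$ with its $G$-invariant conformal structure, whose distribution corresponds to $\mathfrak g_{-1}$. The complement of $\infty$ is conformally the Carnot group $N^-$ with a $C$-invariant inner product. We call this an *Iwasawa group*.

**Theorem A.** *Let $M$ be a connected equiregular sub-Riemannian manifold of dimension $n\ge3$. The following are equivalent.*

1. *$\mathrm{Conf}(M)$ does not act properly.*
2. *$\mathrm{Conf}(M)$ preserves no metric in the conformal class.*
3. *$M$ is conformally diffeomorphic to a rank one sphere or to a Carnot group.*

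*In particular, if $M$ is compact and $\mathrm{Conf}(M)$ is not, then $M$ is a rank one sphere.*

The structures underlying Frances's theorem have the same Iwasawa group as tangent cone at every point. Theorem A assumes nothing about the tangent cones. It covers, for example, all contact sub-Riemannian manifolds, whereas in dimension at least five Frances's theorem requires the metric to be a Hermitian Levi form.

Equiregularity cannot be dropped. The Martinet structure on $\mathbb R^3$, with orthonormal frame $\partial_x,\ \partial_y+x^2\partial_z$, admits the dilations $(rx,ry,r^3z)$ and is not a model.

To state the second theorem, let $\beta:\Lambda^2\mathfrak g_{-1}\to\mathfrak g_{-2}$ be any linear map. It defines a Lie bracket on the vector space $\mathfrak g_-$ with $\mathfrak g_{-2}$ central. Let $N_\beta$ be the corresponding simply connected group and $\theta_\beta$ its Maurer–Cartan form. Let $\mathcal N_\beta$ be the Cartan geometry on $N_\beta$ with bundle $N_\beta\times P$ and connection
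$$\omega_\beta=\mathrm{Ad}(p^{-1})\theta_\beta+p^{-1}dp .$$
If $\beta_0$ is the bracket of $\mathfrak g$, then $\mathcal N_{\beta_0}=\mathbb S\setminus\{\infty\}$. For $\beta\ne\beta_0$ the geometry is neither flat nor regular.

**Theorem B.** *Let $M$ be a connected manifold with any Cartan geometry modelled on $\mathbb S$, $\dim \mathbb S\ge2$. Its automorphism group acts nonproperly if and only if it is isomorphic to $\mathbb S$ or to some $\mathcal N_\beta$. Moreover, $\mathcal N_\beta\cong\mathcal N_{\beta'}$ if and only if $\beta$ and $\beta'$ lie in the same $C$-orbit.*

Frances's theorem is the regular case of Theorem B. Dimension one must be excluded because of the finite covers of the circle.

**Corollary C.** *Let $M$ be connected, of dimension at least three.*

1. *Let $F$ be a field of norms on an equiregular bracket-generating distribution, smooth off the zero section. If the conformal group of $F$ acts nonproperly, then $(M,F)$ is conformally a rank one sphere or a Carnot group with a left-invariant norm.*
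2. *Let $(D,J)$ be a strongly pseudoconvex almost CR structure of hypersurface type, with no integrability assumption. If its automorphism group acts nonproperly, then it is the standard CR sphere or a Heisenberg group with a left-invariant structure.*

### 1.3. Tools and method

A *similarity* of a Carnot group is a left translation composed with a graded automorphism that is conformal on $\mathfrak n_1$. The main external input is the following Liouville theorem.

**Theorem (Cowling–Ottazzi [CO, §§3–4]).** *Let $N$ be a Carnot group of dimension at least three.*

**(L1)** *Every conformal map from a connected open subset of $N$ to $N$ is the restriction of a similarity, unless $N$ is an Iwasawa group. In that case it is the restriction of an element of $G$ acting on $\mathbb S=N\cup\{\infty\}$. In particular it is real analytic.*

**(L2)** *The conformal vector fields form a graded Lie algebra, which is either that of the similarity group or is simple of real rank one. In particular, a conformal vector field that is homogeneous of degree $j\ge3$ under dilations is zero.*

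We also use the theorem of van Dantzig and van der Waerden: the isometry group of a connected, locally compact metric space is locally compact and acts properly (see [KN, Ch. I, §4]).

The proof of Theorem A is a rescaling argument in the spirit of Zalcman's lemma [Z]. It uses the nilpotent approximation [Be] and the idea behind Tanaka prolongation. From (L2) we obtain a pointwise bound on jets, which replaces the Cartan connection. A degenerating sequence of conformal embeddings then rescales to a Möbius map with a pole. Such a map turns a small sphere inside out, which forces $M$ to be compact.

The proof of Theorem B uses the holonomy sequences of [Fr, FM]. In both proofs we follow Frances's plan of embedding a model and then showing that its image misses at most one point.

## 2. Jets of conformal maps

In §§2–4 the dimension $n\ge3$ and the ranks of the $D^j$ are fixed. Let $m$ be the rank of $D$. Define weights $1=w_1\le\dots\le w_n=s$ by $\operatorname{rank}D^j=\#\{i:w_i\le j\}$, and put $\delta_rv=(r^{w_i}v_i)$ on $\mathbb R^n$.

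A frame $X=(X_1,\dots,X_n)$ is *adapted* if $X_1,\dots,X_m$ are orthonormal and the $X_i$ with $w_i\le j$ span $D^j$ for each $j$. An adapted frame determines the sub-Riemannian structure. When we write $X^k\to X$, all the frames, including the limit, are adapted to their own structures.

Write $[X_i,X_j]=\sum c_{ij}^lX_l$. Then $c_{ij}^l=0$ for $w_l>w_i+w_j$. The constants $c^l_{ij}(x)$ with $w_l=w_i+w_j$ define a Carnot group $N_x$, the tangent cone at $x$. We identify it with $\mathbb R^n$ by exponential coordinates.

Define
$$\phi_{x,r}(v)=\exp\Big(\sum r^{w_i}v_iX_i\Big)(x),\qquad X_i^{x,r}=\phi_{x,r}^*(r^{w_i}X_i).$$
The map $\phi_{x,1}$ is an embedding on a ball $\Omega$ about $0$, which can be chosen uniformly along convergent sequences of frames and points. We consider $\phi_{x,r}$ on $\delta_r^{-1}\Omega$; these sets exhaust $\mathbb R^n$ as $r\to0$. For the frame $X^{x,r}$, the map $\phi_{x,r}$ is a conformal embedding with constant factor $r$.

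The first two lemmas are standard. We include proofs because we need their uniformity.

**Lemma 1.** *The frame $X^{x,r}(v)$ extends smoothly in $(r,v)$ to $r=0$, and $X^{x,0}$ is the left-invariant frame of $N_x$. If $X^k\to X$ and $x_k\to x$, then $(X^k)^{x_k,r}(v)\to X^{x,r}(v)$ as functions of $(r,v)$, $r\ge0$.*

*Proof.* Consider any frame with dual coframe $\vartheta$, structure functions $c$, and exponential chart $\phi$. Evaluating $d\vartheta$ on the surface $(t,t')\mapsto\phi(t(v+t'\eta))$ shows that $(\phi^*\vartheta)_v(\eta)=h(1)$, where
$$\dot h(t)=\eta-c_{\phi(tv)}(v,h(t)),\qquad h(0)=0. \tag{1}$$
For the frame $(r^{w_i}X_i)$ the coefficients are $r^{w_i+w_j-w_l}c_{ij}^l(\phi_{x,1}(t\delta_rv))$. Only nonnegative integer powers of $r$ occur. At $r=0$ we obtain equation (1) for the Maurer–Cartan coframe of $N_x$. The assertions follow from the dependence of solutions on parameters. ∎

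Let $\mathcal P_j$ be the finite-dimensional space of polynomial maps $W:\mathbb R^n\to\mathbb R^n$ with $\delta_r^{-1}W\delta_r=r^jW$. Regarded as vector fields, these are homogeneous of degree $j$. Fix a norm on each $\mathcal P_j$.

**Lemma 2.** *Let $f$ be a conformal germ between adapted frames $X$ and $Y$, with $f(x)=y$. Then $f^\varepsilon=\phi_{y,\varepsilon}^{-1}f\phi_{x,\varepsilon}$ extends smoothly to $\varepsilon=0$. Its Taylor series in $\varepsilon$ is*
$$\sum_{j\ge0}\varepsilon^jf_{[j]},\qquad f_{[j]}\in\mathcal P_j .$$
*The map $f_{[0]}:N_x\to N_y$ is a linear graded isomorphism, conformal with factor $\lambda_f(x)$.*

*Proof.* For a function $u$, we claim that $u\circ\phi_{x,\varepsilon}=O(\varepsilon^d)$ if and only if
$$X_{i_1}\cdots X_{i_a}u(x)=0\quad\text{whenever } w_{i_1}+\dots+w_{i_a}<d\qquad(a\ge0). \tag{2}$$
For necessity, apply the fields $X_i^{x,\varepsilon}$ to $u\circ\phi_{x,\varepsilon}$ and use Lemma 1. For sufficiency, note that the Taylor series of $u\circ\phi_{x,1}$ is $\sum_a\frac1{a!}(\sum v_iX_i)^au(x)$.

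By the Leibniz rule, (2) depends only on the filtration $(D^j)$, so it is preserved by $f$. Apply this to the coordinates of $\phi_{y,1}^{-1}$. It shows that the $i$-th component of $f^1(\delta_\varepsilon v)$ is $O(\varepsilon^{w_i})$, which gives the extension and the expansion.

Write $df(X_i)=\sum A_i^jY_j$, where $A_i^j=0$ for $w_j>w_i$. Then
$$df^\varepsilon(X_i^{x,\varepsilon})=\sum_j\varepsilon^{w_i-w_j}(A_i^j\circ\phi_{x,\varepsilon})\,Y_j^{y,\varepsilon}.$$
At $\varepsilon=0$ this matrix is the block diagonal part of $A(x)$, which is constant and invertible. So $f_{[0]}$ fixes $0$ and maps left-invariant fields to left-invariant fields by this matrix. The last assertion follows. ∎

Put $\ell=s+2$. The terms $f_{[1]}$ and $f_{[2]}$ depend only on the ordinary $\ell$-jet of $f$ at $x$.

**Lemma 3 (jet bound).** *Let $X^k\to X$ near $x$ and $Y^k\to Y$ near $y$. Let $f_k$ be conformal germs from $X^k$ to $Y^k$ at points $x_k\to x$, with $y_k=f_k(x_k)\to y$. Suppose that $\lambda_{f_k}(x_k)^{\pm1}$, $f_{k,[1]}$ and $f_{k,[2]}$ are bounded. Then the derivatives of $f_k$ at $x_k$ of each order are bounded, and so is $df_k(x_k)^{-1}$.*

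*Proof.* Put $L_k=f_{k,[0]}$. The maps $L_k^{\pm1}$ are Lie algebra isomorphisms and are bounded on the first layer. A basis of the limiting Lie algebra made of iterated brackets of first-layer vectors remains a basis for nearby structure constants. Hence $L_k^{\pm1}$ are bounded.

We show by induction on $j\ge3$ that $f_{k,[j]}$ is bounded. The *cometric* of an adapted frame $Z$ is $\sum_{a\le m}Z_a\otimes Z_a$, viewed as a symmetric matrix. Let $q_k^\varepsilon$ and $p_k^\varepsilon$ be the cometrics of $(X^k)^{x_k,\varepsilon}$ and $(Y^k)^{y_k,\varepsilon}$. Conformality gives
$$\big(df_k^\varepsilon\;q_k^\varepsilon\,(df_k^\varepsilon)^T\big)\wedge\big(p_k^\varepsilon\circ f_k^\varepsilon\big)=0\quad\text{in }\Lambda^2(\mathrm{Sym}^2\mathbb R^n).$$
The coefficient of $\varepsilon^j$ is an identity $\mathcal D_k(f_{k,[j]})=R_k$ of functions on $\mathbb R^n$, where
$$\mathcal D_k(W)=\frac d{dt}\Big|_{t=0}\big(d(L_k+tW)\,q_k^0\,d(L_k+tW)^T\big)\wedge\big(p_k^0\circ(L_k+tW)\big).$$
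The remainder $R_k(v)$ is a universal polynomial in the following quantities:

- $f_{k,[i]}(v)$ and $df_{k,[i]}(v)$ for $i<j$;
- derivatives of $q_k$ at $(\varepsilon,v)=(0,v)$ and of $p_k$ at $(0,L_kv)$.

By induction and Lemma 1, $R_k$ is bounded on compact sets.

Suppose $\|f_{k,[j]}\|\to\infty$ along a subsequence. Divide the identity by this norm. After extraction, $L_k$ converges to a conformal graded isomorphism $L:N_x\to N_y$, and $f_{k,[j]}/\|f_{k,[j]}\|\to W\ne0$. Then $\mathcal D(W)=0$ for the limiting operator $\mathcal D$.

Put $V=L^{-1}W\in\mathcal P_j$, and let $q$ be the cometric of $N_x$. The equation $\mathcal D(W)=0$ becomes
$$\big(dV\,q+q\,dV^T-\partial_Vq\big)\wedge q=0 .$$
The first factor is $-\mathcal L_Vq$, and $q$ vanishes nowhere. So $\mathcal L_Vq$ is a function times $q$, which means that $V$ is a conformal vector field. Since $j\ge3$, this contradicts (L2).

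Thus every Taylor coefficient of $f_k^1$ at $0$ is bounded. The matrix $df_k^1(0)$ is block triangular with diagonal part $L_k$, so its inverse is bounded too. The exponential charts converge, and the lemma follows. ∎

## 3. Convergence of conformal maps

A *closed conformal map from $U$ to $V$* is a conformal local diffeomorphism from an open subset of $U$ to $V$ whose graph is closed in $U\times V$. If $E:U\to M$ and $E':V\to M$ are conformal embeddings, then $(E')^{-1}E$ is closed. Closedness persists when $U$ and $V$ are shrunk.

**Lemma 4 (propagation).** *Let $X^k\to X$ on $U\subset\mathbb R^n$ and $Y^k\to Y$ on $V\subset \mathbb R^n$. Let $\sigma$ be an invertible $\ell$-jet with source $a\in U$ and target in $V$. For every sufficiently small ball $B$ centred at $a$, there is a neighbourhood $\mathcal W$ of $\sigma$ with the following properties.*

*(i) Let $F_k$ be closed conformal maps from $(U,X^k)$ to $(V,Y^k)$, each having its $\ell$-jet in $\mathcal W$ at some point. Then each $F_k$ is defined on $B$, and every subsequence has a subsequence converging on $B$ to a conformal local diffeomorphism.*

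*(ii) Let $F_k$ be a closed conformal map from $(U\setminus\{a\},X^k)$ to $(V,Y^k)$, having its $\ell$-jet in $\mathcal W$ at some point. Then $F_k$ is defined on $B\setminus\{a\}$ and extends to a conformal local diffeomorphism on $B$.*

*Proof.* Regard jets, including source and target, as points of a Euclidean space. Choose a closed ball $\mathcal K$ of radius $\eta$ about $\sigma$ consisting of invertible jets from $U$ to $V$.

Lemma 3, applied to a hypothetical sequence of counterexamples, gives constants $C_j$ independent of $k$ such that any conformal germ from $X^k$ to $Y^k$ with $\ell$-jet in $\mathcal K$ has $j$-th derivatives bounded by $C_j$ at its base point. In particular, $x\mapsto j^\ell_xF_k$ has derivative bounded by a constant $C'$ wherever its value lies in $\mathcal K$.

Let $B$ and $\mathcal W$ have radius $\varepsilon$, where $(1+5C')\varepsilon<\eta$. Start at a point where the jet lies in $\mathcal W$. Every point of $B$ is reached by a path in $B$ of length less than $5\varepsilon$, and the same holds for $B\setminus\{a\}$.

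Consider the maximal initial part of such a path on which $F_k$ is defined. Along it the jet cannot leave $\mathcal K$, so $F_k$ has a limit in $V$ at its end. The graph is closed and the domain is open, so $F_k$ is defined along the whole path.

Thus the bounds $C_j$ hold on $B$, or on $B\setminus\{a\}$. The Arzelà–Ascoli theorem gives (i). In (ii), every derivative of $F_k$ is Lipschitz on $B\setminus\{a\}$. So $F_k$ extends smoothly, and its jet at $a$ lies in $\mathcal K$. ∎

**Lemma 5 (continuation).** *Let $X^k$ and $Y^k$ be adapted frames on open sets exhausting $\mathbb R^n$, converging to the left-invariant frames of Carnot groups $N$ and $N'$. Let $F_k$ be closed conformal maps between these sets. Let $F:O\to N'$ be conformal, with $O\subset N$ open and connected. If $F_k\to F$ near one point of $O$, then $F_k$ is eventually defined on each compact subset of $O$, and $F_k\to F$ on $O$.*

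*Proof.* Let $O'$ be the set of points of $O$ near which $F_k$ is eventually defined and converges to $F$. It is open and nonempty.

Let $a\in O$ lie in its closure, and apply Lemma 4(i) with $\sigma=j^\ell_aF$ and $B\subset O$. At a point of $O'$ close to $a$, the jet of $F_k$ eventually lies in $\mathcal W$. So the $F_k$ are eventually defined on $B$ and form a precompact family there.

Every limit is conformal and agrees with $F$ on $B\cap O'$. By Lemma 2, $N'$ is conformally isomorphic to $N$, so both maps are analytic by (L1). They therefore agree on $B$. Hence $a\in O'$, and $O'=O$. ∎

From now until the end of §4, $M$ is as in Theorem A.

**Proposition 6 (dichotomy).** *Let $X^k\to X$ on a neighbourhood $U$ of $0\in\mathbb R^n$, and let $N$ be the tangent cone of $X$ at $0$. Let $E_k:(U,X^k)\to M$ be conformal embeddings with $\lambda_{E_k}(0)=1$ and $y_k=E_k(0)\to y$. After passing to a subsequence, one of the following holds.*

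*(a) The $E_k$ converge near $0$ to a conformal local diffeomorphism.*

*(b) $N\cong N_y$ is an Iwasawa group, and there are $t_k\to0$ such that*
$$\iota_k=\phi_{y_k,t_k}^{-1}\circ E_k\circ\phi^k_{0,t_k}$$
*converges on $N\setminus\{z\}$ to a map $\iota$. Here $\phi^k$ is the chart of $X^k$, and $\iota$ extends to a conformal diffeomorphism $N\cup\{\infty\}\to N_y\cup\{\infty\}$ sending the point $z\in N$ to $\infty$.*

*In case (b), $\sup_U\lambda_{E_k}\to\infty$ and $M$ is compact.*

*Proof.* Fix an adapted frame near $y$, and put $\nu_k=\|E_{k,[1]}\|+\|E_{k,[2]}\|^{1/2}$. If $\nu_k$ has a bounded subsequence, Lemmas 3 and 4 give (a).

Otherwise put $t_k=1/\nu_k$. The $\iota_k$ are closed conformal maps between frames that converge to those of $N$ and $N_y$. They fix $0$, have factor $1$ there, and satisfy $\iota_{k,[j]}=t_k^jE_{k,[j]}$. By Lemmas 3 and 4, a subsequence converges near $0$ to a conformal map $\iota$ with
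$$\iota(0)=0,\qquad\|\iota_{[1]}\|+\|\iota_{[2]}\|^{1/2}=1 .$$
So $\iota_{[0]}^{-1}\iota$ fixes $0$ and is not linear. It is therefore not a similarity.

By (L1), $N$ is an Iwasawa group and $\iota$ extends to the sphere. The extension does not fix $\infty$, since the stabilizer of $\infty$ in $G$ consists of similarities. Put $z=\iota^{-1}(\infty)$. Lemma 5 gives $\iota_k\to\iota$ on $N\setminus\{z\}$. This is (b).

A horizontal segment ending at $z$ has finite length, while its image under $\iota$ leaves every compact set and so has infinite length. Hence $\lambda_\iota$ is unbounded. Since $\lambda_{\iota_k}=\lambda_{E_k}\circ\phi^k_{0,t_k}$, we get $\sup_U\lambda_{E_k}\to\infty$.

It remains to show that $M$ is compact. Let $K_1$ and $K_2$ be the closed Euclidean balls of radii $1$ and $2$ about $z$, and put
$$K'=\iota\big((N\cup\{\infty\})\setminus\operatorname{int}K_1\big)\subset N_y .$$
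This set is compact, $\partial K'=\iota(\partial K_1)$, and $\iota(\partial K_2)\subset\operatorname{int}K'$.

Let $W$ be an open shell around $\partial K_1$, relatively compact in $\operatorname{int}K_2\setminus\{z\}$. By $C^1$ convergence, for large $k$,
$$\iota_k(\partial K_2)\subset\operatorname{int}K',\qquad \partial K'\subset\iota_k(W).$$
So each of the compact sets $E_k\phi^k_{0,t_k}(K_2)$ and $\phi_{y_k,t_k}(K')$ has its boundary in the interior of the other. Their union is compact and open, and hence equals $M$. ∎

## 4. Proof of Theorem A

**Proposition 7.** *Let $E:N\to M$ be a conformal embedding of a Carnot group onto an open subset. Then either $E$ is surjective or $M$ is conformally a rank one sphere.*

*Proof.* Suppose $E$ is not surjective. Choose $y\in\partial E(N)$ and $v_k\in N$ with $E(v_k)\to y$. Put $r_k=1/\lambda_E(v_k)$ and $E_k(v)=E(v_k\cdot\delta_{r_k}v)$. Apply Proposition 6 with the left-invariant frame of $N$.

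In case (a), $y$ would lie in $E_k(N)=E(N)$ for large $k$. This is impossible because $E(N)$ is open. So (b) holds, and $N$ is an Iwasawa group.

Here $\phi^k_{0,t}=\delta_t$ is defined on all of $N$. Put $z'=\iota(\infty)$. The maps
$$\phi_{y_k,t_k}^{-1}\circ\big(E_k\circ\delta_{t_k}\circ\iota^{-1}\big)$$
are closed conformal maps from $N_y\setminus\{z'\}$ to the domains of the $\phi_{y_k,t_k}$. They converge to the identity on $N_y\setminus\{z'\}$. Apply Lemma 4(ii) to the jet of the identity at $z'$. For large $k$, it shows that $E_k\delta_{t_k}\iota^{-1}$ extends to a conformal local diffeomorphism at $z'$.

Similarities of $N$ extend conformally to $\mathbb S=N\cup\{\infty\}$. So $E$ extends to a conformal local diffeomorphism $\bar E:\mathbb S\to M$. Its image is open and compact, so $\bar E$ is surjective. As $E$ is not surjective, $\bar E(\infty)\notin E(N)$. Thus $\bar E$ is bijective. ∎

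**Proposition 8.** *Suppose $M$ is not conformally a model. Let $f_k\in\mathrm{Conf}(M)$, $x_k\to x$ and $f_k(x_k)\to y$. Then a subsequence of $f_k$ converges near $x$ to a conformal local diffeomorphism.*

*Proof.* We first claim that for each compact $K\subset M$,
$$\sup\{\lambda_f(a):f\in\mathrm{Conf}(M),\ a\in K,\ f(a)\in K\}<\infty. \tag{3}$$
If not, there are $h_k\in\mathrm{Conf}(M)$ and $a_k\to a$ such that $h_k(a_k)$ converges and $r_k=1/\lambda_{h_k}(a_k)\to0$. If $M$ is compact, we choose $a_k$ to be a maximum point of $\lambda_{h_k}$ on $M$.

Put $E_k=h_k\circ\phi_{a_k,r_k}$. The domains $U_k$ of these embeddings exhaust $\mathbb R^n$, and their frames converge to that of $N_a$. Case (b) of Proposition 6 cannot occur: either $M$ is noncompact, or $\lambda_{E_k}\le1$ everywhere. So, after extraction, the $E_k$ converge near $0$ to a local diffeomorphism.

To extend this convergence to all of $N_a$, we compare the $E_k$ with one another. The maps $H_{kl}=E_l^{-1}E_k$ are closed conformal maps from $U_k$ to $U_l$, and they tend to the identity near $0$ as $k,l\to\infty$. By Lemma 5, applied along arbitrary sequences of pairs, they tend to the identity on all of $N_a$.

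Let $B_R$ be the closed Euclidean ball of radius $R$. For each $R$ and $j\ge1$ there is therefore an $l$ such that $B_{R+1}\subset U_l$ and, for all $k\ge l$,
$$E_k=E_l\circ H_{kl}\ \text{ on }B_R,\qquad\|H_{kl}-\mathrm{id}\|_{C^j(B_R)}\le\tfrac12 .$$
A diagonal subsequence of $E_k$ then converges on $N_a$ to a map $E$. On $B_R$ we have $E=E_l\circ H$ with $\|dH-I\|\le\frac12$, so $E$ is an injective local diffeomorphism there. Thus $E:N_a\to M$ is a conformal embedding. By Proposition 7, $M$ is a model. This contradiction proves (3).

Now apply (3) to $f_k$ and $f_k^{-1}$. After extraction, $\lambda_k=\lambda_{f_k}(x_k)$ converges in $(0,\infty)$. Apply Proposition 6 to $f_k\circ\phi_{x_k,1/\lambda_k}$. Case (b) is again impossible: either $M$ is noncompact, or the conformal factors are uniformly bounded by (3) with $K=M$. Case (a) is the assertion. ∎

**Proof of Theorem A.** On a model, the dilations $\delta_r$ fix a point, have factor $r$ there, and have no limit in $\mathrm{Homeo}(M)$ along any sequence $r\to0$. So statement 3 implies statements 1 and 2.

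Suppose $M$ is not a model. For $0\le\chi\in C_c^\infty(M)$, Proposition 8 shows that the functions $(\chi\circ f)\lambda_f$, $f\in\mathrm{Conf}(M)$, are uniformly $C^1$ bounded on compact sets. Hence
$$\rho_\chi(x)=\sup_f\chi(f(x))\lambda_f(x)$$
is finite and continuous, and $\rho_\chi\ge\chi$. Since $\lambda_{fh}=(\lambda_f\circ h)\lambda_h$, it satisfies
$$(\rho_\chi\circ h)\,\lambda_h=\rho_\chi\qquad\text{for all }h\in\mathrm{Conf}(M). \tag{4}$$

Take countably many $\chi_i$ with no common zero, and let $\rho=\sum\varepsilon_i\rho_{\chi_i}$ with $\varepsilon_i>0$ decreasing fast enough. Then $\rho^2g$ is a continuous invariant metric on $D$. By the Chow–Rashevskii theorem, its length distance induces the topology of $M$. By the theorem of van Dantzig and van der Waerden, its isometry group acts properly. Hence so does $\mathrm{Conf}(M)$, and statement 1 fails.

By Proposition 8, $\mathrm{Conf}(M)$ is closed in this isometry group, and $C^0$ convergence in it implies $C^\infty$ convergence. In particular it is locally compact. Replace the supremum defining $\rho_\chi$ by the integral against a right Haar measure. By properness the result is smooth. It satisfies (4) and is positive wherever $\chi$ is. Summing as before gives a smooth invariant metric in the conformal class, so statement 2 fails. ∎

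## 5. Proof of Corollary C

Let $\Sigma$ be the bundle of pairs $(u,v)\in D\oplus D$ with $u\ne0$, modulo $(u,v)\sim(tu,tv)$ for $t>0$. Let $G^0$ be the identity component of $G$.

**Lemma 9.** *Let $M$ be a model, and let $\Gamma\subset\mathrm{Conf}(M)$ act nonproperly. Let $T:\Sigma\to\mathbb R$ be continuous and $\Gamma$-invariant. Then $T$ is left-invariant if $M$ is a Carnot group, and $G^0$-invariant if $M=\mathbb S$.*

*Proof.* On a Carnot group, $\Gamma$ consists of similarities by (L1). They are not all isometries, so $\Gamma$ contains a contraction $\gamma$. Taking its fixed point as origin, write $\gamma=\delta_rO$ with $r<1$ and $O$ an isometric automorphism. Along a sequence $k\to\infty$ we have $O^k\to I$. In the left trivialization,
$$T(x;u,v)=T(\gamma^kx;O^ku,O^kv)\longrightarrow T(0;u,v).$$

On $\mathbb S$, the group $\Gamma$ is an unbounded subgroup of $G$ by (L1). By the Cartan decomposition it contains elements $a_k\delta_{r_k}b_k$ with $a_k\to a$, $b_k\to b$ and $r_k\to0$. Put $T'=(b^{-1})^*T$. On $N^-$,
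$$T'(x;u,v)=\lim\,(a_k^*T)(\delta_{r_k}x;u,v)=(a^*T)(0;u,v).$$
By density, $T'$ is invariant under $N^-$ and $A$ on all of $\mathbb S$. The Carnot case, applied to $A$ acting on $\mathbb S\setminus\{o\}$, shows that $T'$ is also $N^+$-invariant. The groups $N^\pm$ generate the normal subgroup $G^0$, so $T$ is $G^0$-invariant. ∎

For part 1, let $g$ be the Binet–Legendre metric of $F$ [MT]. Its dual quadratic form sends a covector $\alpha$ to $m+2$ times the mean of $\alpha^2$ over the unit ball of $F$. It is smooth, and conformal maps of $F$ are conformal for $g$. Apply Theorem A, and then Lemma 9 with $T=F(u)/|u|$.

On a Carnot group this shows that $F$ is conformal to a left-invariant norm. On $\mathbb S$, the stabilizer of $o$ in $G^0$ acts on $D_o$, up to scale, as $SO(m)$, $U(m/2)$, $Sp(m/4)Sp(1)$ or $Spin(7)$. Each of these is transitive on the unit sphere, so $T$ is constant.

For part 2, strong pseudoconvexity means that the quadratic form $u\mapsto[u,Ju]\bmod D$ is definite. So $D$ is a contact distribution with a natural conformal class of metrics $g$. Apply Theorem A, and then Lemma 9 with $T=g(Ju,v)/g(u,u)$.

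A contact Carnot group is a Heisenberg group, and $J$ is then left-invariant. A contact rank one sphere bounds complex hyperbolic space. There $J$ commutes with $U(m/2)$, so it is the standard structure or its conjugate, and these are isomorphic. ∎

## 6. Proof of Theorem B

Let $\mathcal B\to M$ be the principal $P$-bundle and $\omega$ the Cartan connection. Automorphisms are bundle automorphisms preserving $\omega$. An inner product making the $\mathfrak g_j$ orthogonal gives, through $\omega$, a Riemannian metric on $\mathcal B$ that they preserve.

Let $\exp_b\xi$ be the time-one flow of $\omega^{-1}(\xi)$ from $b$. Automorphisms commute with this map, and $\exp_b(\mathrm{Ad}(p)\xi)\,p=\exp_{bp}\xi$.

The structure functions of the parallelism $\omega^{-1}$ are $[\xi,\eta]-\kappa(b)(\xi,\eta)$, where $\kappa$ is the curvature. It vanishes if either argument lies in $\mathfrak p$, and
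$$\kappa(bp)(\xi,\eta)=\mathrm{Ad}(p^{-1})\,\kappa(b)(\mathrm{Ad}(p)\xi,\mathrm{Ad}(p)\eta). \tag{5}$$

**The models.** Identify $N_\beta$ with $\mathfrak g_-$ by its exponential map. The curvature of $\mathcal N_\beta$ along $N_\beta\times\{e\}$ is $\tau=\beta_0-\beta$, applied to the $\mathfrak g_{-1}$-components of the arguments. For $p=c\delta_ru\in CAN^+$ and $\xi,\eta\in\mathfrak g_{-1}$, formula (5) gives
$$\kappa(v,p)(\xi,\eta)=\mathrm{Ad}(u^{-1})\,\mathrm{Ad}(c^{-1})\,\tau(\mathrm{Ad}(c)\xi,\mathrm{Ad}(c)\eta). \tag{6}$$
Take $\mathfrak g_{-2}$-components and recall that $C$ fixes $\beta_0$. This shows that the $C$-orbit of $\beta$ is an isomorphism invariant. Conversely, $(v,p)\mapsto(\mathrm{Ad}(c)v,cp)$ is an isomorphism $\mathcal N_\beta\to\mathcal N_{c\cdot\beta}$.

The maps $(v,p)\mapsto(\mathrm{Ad}(\delta_r)v,\delta_rp)$ are automorphisms of $\mathcal N_\beta$. So its automorphism group acts nonproperly, as does that of $\mathbb S$.

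Now assume that the automorphism group of $M$ acts nonproperly. We pass to subsequences freely.

### Step 1. There are automorphisms $f_k$, points $b_k\to b$ and numbers $r_k\to0$ such that $f_k(b_k\delta_{r_k})$ converges.

Nonproperness gives automorphisms $f_k$ with no convergent subsequence, and $b_k\to b$, $b'_k\to b'$, $p_k\in P$ with
$$f_k(b_k)=b_k'p_k .$$
A sequence of Riemannian isometries that converges along a convergent sequence of points has a subsequence converging on that connected component. Together with $P$-equivariance, this forces $p_k\to\infty$. Absorbing the $C$-factor into $b_k'$, write $p_k=\delta_{\lambda_k}u_k$ with $u_k\in N^+$.

If $u_k$ is bounded, absorb it into $b_k$. If $\delta_{\lambda_k}u_k\delta_{\lambda_k}^{-1}$ is bounded, absorb it into $b'_k$. In both cases $p_k$ becomes $\delta_{\lambda_k}$, with $\lambda_k\to\infty$ or $\lambda_k\to0$. The claim follows for $f_k$ or for $f_k^{-1}$ respectively.

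Otherwise both sequences tend to infinity. Write $u_k=\delta_{t_k}z_k\delta_{t_k}^{-1}$ with $\|\log z_k\|=1$, and put $s_k=\lambda_kt_k$. Then
$$p_k=\delta_{s_k}z_k\delta_{t_k}^{-1},\qquad s_k,t_k\to0,\qquad z_k\to z\in N^+\setminus\{e\}.$$
We move the base points so as to return to the first case.

For $0\ne\xi\in\mathfrak g_{-1}$, put
$$\Lambda_\xi=\{\exp(t\xi)o:t\ge0\}\cup\{\infty\}.$$
This is an $A$-invariant compact smooth arc. Indeed, it is half of the circle traced out by $o$ under the subgroup, locally isomorphic to $SL_2(\mathbb R)$, generated by $\xi$ and its image under the Cartan involution.

We have $\Lambda_\xi\cap\Lambda_{-\xi}=\{o,\infty\}$ and $z^{-1}\infty\notin\{o,\infty\}$. So we can choose $\xi$ with $z^{-1}\infty\notin\Lambda_\xi$. The arcs $z_k\Lambda_\xi$ then have bounded length in $\mathbb S\setminus\{\infty\}=N^-$, for the left-invariant Riemannian metric. Hence $p_k\Lambda_\xi=\delta_{s_k}z_k\Lambda_\xi$ has length $O(s_k)$.

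Fix a small $\varepsilon>0$. For $0\le t\le\varepsilon$ write
$$p_k\exp(t\xi)=n_k(t)q_k(t),\qquad n_k(t)\in N^-,\ q_k(t)\in P.$$
The curve $\gamma_k(t)=f_k(\exp_{b_k}t\xi)\,q_k(t)^{-1}$ starts at $b'_k$. The form $\omega$ and the Maurer–Cartan form of $G$ transform in the same way under right multiplication by curves in $P$, so $\omega(\dot\gamma_k)=n_k^{-1}\dot n_k$. Thus $\gamma_k$ has length $O(s_k)$, and $\gamma_k(\varepsilon)\to b'$.

We now have $f_k(\exp_{b_k}\varepsilon\xi)=\gamma_k(\varepsilon)q_k(\varepsilon)$, with both sequences of base points convergent. Since $n_k(\varepsilon)\to e$, we have $q_k(\varepsilon)\to\infty$. Moreover,
$$q_k(\varepsilon)^{-1}\infty=\exp(-\varepsilon\xi)\,\delta_{t_k}z_k^{-1}\infty\longrightarrow\exp(-\varepsilon\xi)o\ne o .$$
The map $u\mapsto u^{-1}\infty$ is a diffeomorphism $N^+\to\mathbb S\setminus\{o\}$, so the $N^+$-factor of $q_k(\varepsilon)$ is bounded. This is the first case, and Step 1 is proved.

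### Step 2. Some $\mathcal N_\beta$ embeds in $M$.

Write $b'_k=f_k(b_k\delta_{r_k})\to b'$. For $v\in\mathfrak g_-$ and $p\in P$ put
$$\Phi_k(v,p)=\exp_{b'_k}(v)\,p=f_k\big(\exp_{b_k}(\mathrm{Ad}(\delta_{r_k})v)\big)\,\delta_{r_k}p .$$
The second expression shows that $\Phi_k$ is an embedding on $\Omega_k\times P$, for open sets $\Omega_k$ exhausting $\mathfrak g_-$.

By (5), right multiplication by $\delta_r$ multiplies the curvature component $\mathfrak g_{-i}\times\mathfrak g_{-j}\to\mathfrak g_l$ by $r^{i+j+l}$. The exponent is positive except when $(i,j,l)=(1,1,-2)$, where it is zero. Let $\tau$ be that component of $\kappa(b)$, and put $\beta=\beta_0-\tau$. Then $\kappa(\exp_{b_k'}v)\to\tau$ as functions of $v\in\mathfrak g_-$.

For $v,\eta\in\mathfrak g_-$, equation (1) for the pullback of $\omega$ by $\exp_{b_k'}$ therefore converges to
$$\dot h=\eta-[v,h]+\tau(v,h),\qquad h(0)=0.$$
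Its solution stays in $\mathfrak g_-$, where it reads $\dot h=\eta-\beta(v,h)$. This is equation (1) for $\theta_\beta$. Hence $\Phi_k^*\omega\to\omega_\beta$.

We next check that $\exp_{b'}$ is defined on all of $\mathfrak g_-$. Near $(0,e)$ the $\Phi_k$ converge to a local diffeomorphism sending $(0,e)$ to $b'$. So $b'=\Phi_k(\zeta_k)$ with $\zeta_k\to(0,e)$.

The integral curve $(tv,e)$ of $\omega_\beta^{-1}(v)$ exists for $0\le t\le1$. So, for large $k$, does the integral curve of $(\Phi_k^*\omega)^{-1}(v)$ from $\zeta_k$. Its image under $\Phi_k$ is $\exp_{b'}(tv)$.

Thus $\Phi_k$ converges on $N_\beta\times P$ to $\Phi(v,p)=\exp_{b'}(v)p$, and $\Phi^*\omega=\omega_\beta$. A local diffeomorphism that is a $C^1$ limit of injective maps is injective. So $\Phi$ is an embedding of Cartan geometries.

### Step 3. If $\Phi$ is not surjective, then $M\cong\mathbb S$.

Since $M$ is connected, there is a smooth curve $\gamma:[0,1]\to\mathcal B$ with $\gamma(t)=\Phi(v(t),p(t))$ for $t<1$ and with $\gamma(1)$ outside the image of $\Phi$. Both $\kappa(\gamma(t))$ and $\omega(\dot\gamma(t))$ are bounded.

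*First suppose $\tau\ne0$.* Write $p(t)=l(t)u(t)$ with $l(t)\in CA$ and $u(t)\in N^+$. By (6) and compactness of $C$, there are vectors $Z(t)$ in a compact subset of $\mathfrak g_{-2}\setminus\{0\}$ such that $\mathrm{Ad}(u(t)^{-1})Z(t)$ is bounded.

Write $u^{-1}=\exp(Y_1+Y_2)$ with $Y_j\in\mathfrak g_j$. The components of $\mathrm{Ad}(u^{-1})Z$ in $\mathfrak g_{-1}$ and $\mathfrak g_0$ are
$$[Y_1,Z]\qquad\text{and}\qquad[Y_2,Z]+\tfrac12[Y_1,[Y_1,Z]].$$
Every nonzero $Z\in\mathfrak g_{-2}$ is the lowering element of an $\mathfrak{sl}_2$-triple whose neutral element defines the grading. So $\mathrm{ad}\,Z$ is injective on $\mathfrak g_1$ and on $\mathfrak g_2$. It follows that $Y_1$ is bounded, and then that $Y_2$ is bounded. Hence $u(t)$ is bounded, and so is
$$\mathrm{Ad}(u)\,\omega(\dot\gamma)=\mathrm{Ad}(l^{-1})\theta_\beta(\dot v)+l^{-1}\dot l+\dot uu^{-1}.$$

The three terms lie in $\mathfrak g_-$, $\mathfrak g_0$ and $\mathfrak g_+$, so each is bounded. Left-invariant Riemannian metrics are complete, so $l(t)$ converges as $t\to1$. Then $\theta_\beta(\dot v)$ is bounded, and $v(t)$ converges as well. This puts $\gamma(1)$ in the image of $\Phi$, a contradiction.

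*Hence $\tau=0$.* The conclusion is now a case of Frances's embedding theorem [Fr]; here is a direct proof. We have $N_{\beta_0}\times P=G\setminus Q$, where the fibre $Q$ over $\infty$ has codimension at least two. The curve $g(t)=\Phi^{-1}\gamma(t)$ has bounded logarithmic derivative, so it converges in $G$. Its limit $g_1$ must lie in $Q$.

Choose a small ball $V\subset\mathfrak g$ about $0$, and $t_0$ close to $1$, such that $\exp$ is an embedding on $V$, $\exp_{\gamma(t_0)}$ is defined on $V$, and $g_1\in g(t_0)\exp V$. Define
$$\Psi(g(t_0)\exp\zeta)=\exp_{\gamma(t_0)}\zeta,\qquad\zeta\in V.$$
This agrees with $\Phi$ whenever $g(t_0)\exp([0,1]\zeta)$ misses $Q$. The remaining $\zeta$ lie in the cone over a submanifold of codimension at least two, which has measure zero. By continuity, $\Psi$ is a smooth extension of $\Phi$ to a neighbourhood of $g_1$.

Since $Q=g_1P$, equivariance extends $\Phi$ to all of $G$, and the extension pulls $\omega$ back to the Maurer–Cartan form. The induced map $\mathbb S\to M$ is a local diffeomorphism, and hence is surjective. Its restriction to $\mathbb S\setminus\{\infty\}$ is injective and not surjective. So it is bijective, and $M\cong\mathbb S$. ∎
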